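\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\p}{\partial}
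\newcommand{\bp}{\bar\partial}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\I}{\mathrm{I}}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Classification of ALG$^*$ gravitational instantons]{A Hardy inequality and the classification of ALG$^*$ gravitational instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chen and Viaclovsky classified $\ALG^*$ gravitational instantons in terms of rational elliptic surfaces with a fiber of type $\I_\nu^*$. We give a simpler proof of their theorem. The Fredholm theory of the Hodge Laplacian on $\ALG^*$ manifolds, on which the original proof depends, is replaced by an elementary Hardy inequality for $1$-forms. In the converse direction, decay of order $2$ is deduced from boundedness of the Tian-Yau potential alone. We also determine which phases of the holomorphic $2$-form are compatible with the model at infinity.
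\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let us first fix the terminology.

\begin{definition}
A \emph{gravitational instanton} $(X,g,\bm{\omega})$ is a connected, complete Riemannian $4$-manifold with parallel orthogonal complex structures $I$, $J$ and $K=IJ$. Their K\"ahler forms are denoted by $\bm{\omega}=(\omega_1,\omega_2,\omega_3)$.
\end{definition}

We always regard $X$ as a complex surface by means of $I$. The hyperk\"ahler structure then amounts to a K\"ahler form $\omega_1$ and a holomorphic $2$-form $\Omega=\omega_2+\ii\,\omega_3$ such that
\begin{equation}\label{e:HK}
\omega_1^2=\tfrac12\,\Omega\wedge\bar\Omega .
\end{equation}

The possible ends of gravitational instantons were found by Chen-Chen \cite{CCI} when the curvature decays faster than quadratically, and by Sun-Zhang \cite{SZ} when it is square integrable. Two of the resulting types, $\ALG$ and $\ALG^*$, have quadratic volume growth. Hein \cite{Hein} produced examples of both by removing a singular fiber from a rational elliptic surface. The $\ALG$ type was classified by Chen-Chen \cite{CCIII}, and the $\ALG^*$ type by Chen-Viaclovsky \cite{CV}. For later work building on these classifications, see \cite{CVZTorelli, LeeLin, Cao}. The purpose of this paper is to simplify the proof in the $\ALG^*$ case.

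\subsection{The classification theorem}

The model end $(\fM(R),g^{\fM},\bm{\omega}^{\fM})$ depends on $\nu\in\ZZ_+$ and $\kappa_0\in\RR$, and is recalled in Section~\ref{s:model}. It carries a radial coordinate $r>R$, and we write $V=\kappa_0+\frac{\nu}{\pi}\log r$ and $\fs=rV^{1/2}$. For a tensor $A$ on $\fM(R)$, the notation $A=O'(\phi)$ means that $|\nabla^kA|=O(\phi\,\fs^{-k})$ with respect to $g^{\fM}$ as $r\to\infty$, for every $k\geq0$.

\begin{definition}[$\ALG^*$ gravitational instanton]\label{d:ALGstar}
We say that $(X,g,\bm{\omega})$ is $\ALG^*$ of order $\fn>0$, with parameters $\nu$, $\kappa_0$ and $L>0$, if the complement of a compact subset of $X$ can be identified with some $\fM(R)$ in such a way that
\begin{equation}
g-L^2g^{\fM}=O'(\fs^{-\fn}),\qquad \omega_i-L^2\omega_i^{\fM}=O'(\fs^{-\fn}),\quad i=1,2,3.
\end{equation}
\end{definition}

\begin{maintheorem}[Chen-Viaclovsky \cite{CV}]\label{t:main}
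The following two statements hold.
\begin{enumerate}
\item Suppose that $(X,g,\bm{\omega})$ is $\ALG^*$ of any order $\fn>0$, with parameters $\nu,\kappa_0,L$. Then $\nu\leq4$, and $(X,I)=S\setminus D$, where $S$ is a rational elliptic surface with a section and $D$ is a fiber of type $\I_\nu^*$. The form $\Omega$ is rational on $S$, and $\Div(\Omega)=-D$. The compactification can be chosen so that
\begin{equation}
\omega_1=\omega+\ddb\varphi
\end{equation}
for a K\"ahler form $\omega$ on $S$ and some $\varphi\in C^\infty(X,\RR)$.

\item Suppose that $D$ is a fiber of type $\I_\nu^*$, $\nu\geq1$, in a rational elliptic surface $S$, and put $X=S\setminus D$. Fix $\kappa_0\in\RR$, a K\"ahler form $\omega$ on $S$, and a rational $2$-form $\Omega=\omega_2+\ii\,\omega_3$ with $\Div(\Omega)=-D$. Then there are $c>0$, $L>0$ and $\varphi\in C^\infty(X,\RR)$ such that the triple
\begin{equation}
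(\omega+\ddb\varphi,\ c\,\omega_2,\ c\,\omega_3)
\end{equation}
makes $X$ a gravitational instanton. Up to a constant rotation of its last two members, it is $\ALG^*$ of order $2$ with parameters $\nu,\kappa_0,L$.
\end{enumerate}
\end{maintheorem}

\begin{remark}
The rotation in Part (2) does not appear in the statement of \cite[Theorem~A]{CV}, but it is made in the proof; see the proof of \cite[Proposition~2.3]{CV}. It cannot be avoided. In Proposition~\ref{p:phase} we show that Part (2) holds with no rotation when $\Omega$ lies on one of $2\nu$ rays, and that with no rotation it is false for every other $\Omega$.
\end{remark}

\subsection{Comparison with earlier work}

The proof in \cite{CV}, which is the only one we know of, uses three results from the paper \cite{CVZ} of Chen-Viaclovsky-Zhang. These are the improvement of any order $\fn>0$ to order $2$, the existence of harmonic functions with prescribed growth, and the vanishing of $b_1(X)$. They are obtained there from a weighted Fredholm theory for the Hodge Laplacian. The proof in \cite{CV} also uses Hein's decay estimate for the Monge-Amp\`ere equation \cite[Proposition~2.9]{Hein}, and the Miranda-Persson list of fiber configurations. None of these results is needed here.

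Our main observation is that the natural coframe of the model changes sign after one turn around the end. Wirtinger's inequality therefore gives a Hardy inequality for $1$-forms, with constant tending to $1$ at infinity. Combined with Bochner's formula, this yields one weighted estimate, Lemma~\ref{l:key}, which we apply twice. The first application produces a harmonic function $z$ of roughly quadratic growth, and the second shows that $z$ is holomorphic. This works directly for every $\fn>0$. The equality $b_1(S)=0$ then comes from Noether's formula, and the bound $\nu\leq4$ from $b_2(S)=10$. In Part (2), a rescaling argument shows that a bounded potential changes the metric only at order $\fs^{-2}$.

Several ingredients are borrowed. The plan of constructing a holomorphic function, compactifying by Kodaira's theory, and applying Castelnuovo's criterion is that of \cite{CCI,CCIII,CV}. The Hardy inequality is a relative of the Laptev-Weidl inequality for Aharonov-Bohm fields \cite{LW}, and the weight is inserted by Agmon's method \cite{Agmon}. A sign monodromy is used for a similar purpose, for Hitchin's equations on a curve, in \cite{Cao}. Semi-flat metrics come from \cite{GSVY}, and they were matched with the $\ALG^*$ model in \cite{CV} by means of moment maps. Lemma~\ref{l:glue} combines the translation $\p\bp$-lemma of Gross-Wilson \cite[Lemma~4.3]{GW} and Hein \cite{Hein} with the cut-off argument of \cite{CCIII,CV}; we include a direct proof. Unwrapping collapsed fibers to obtain local estimates is also a known device \cite{TianYau,Hein,GTZ}.

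We use standard linear elliptic theory and classical facts about complex surfaces \cite{BHPV,Miranda}. Beyond these, we quote two general results, both only for Part (2): the Tian-Yau existence theorem, as in \cite{CV}, and the interior estimate for Ricci-flat K\"ahler metrics. They are stated in Subsection~\ref{ss:existence}.

\section{The model and its semi-flat perturbations}\label{s:model}

In this section we write the model in action-angle coordinates, and show that the same coordinates exist near any fiber of type $\I_\nu^*$.

\subsection{The Gibbons-Hawking model}

Take $R\geq1$ so large that $V\geq1$ for $r>R$. On $(R,\infty)\times\RR^3$, with coordinates $(r,\theta_1,\theta_2,\theta_3)$, put $\zeta=x+\ii\,y=re^{\ii\theta_1}$ and $\Theta=\frac{\nu}{\pi}(d\theta_3-\theta_2\,d\theta_1)$. The metric $g^{\fM}$ is the one for which
\begin{equation}
(E^1,E^2,E^3,E^4)=(V^{1/2}dx,\ V^{1/2}dy,\ V^{1/2}d\theta_2,\ V^{-1/2}\Theta)
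\end{equation}
is orthonormal, and the hyperk\"ahler forms are
\begin{equation}
\omega_1^{\fM}=E^1\wedge E^2+E^3\wedge E^4,\qquad \Omega^{\fM}=(E^1+\ii E^2)\wedge(E^3+\ii E^4).
\end{equation}
The manifold $\fM(R)$, denoted by $\fM_{2\nu}(R)$ in \cite{CV}, is the quotient by the three maps which send $(\theta_1,\theta_2,\theta_3)$ to
\begin{equation}\label{e:deck}
(\theta_1,\theta_2+2\pi,\theta_3+2\pi\theta_1),\qquad(\theta_1,\theta_2,\theta_3+2\pi^2/\nu),\qquad(\theta_1+\pi,-\theta_2,-\theta_3).
\end{equation}
The first two preserve the coframe. The third is called $\iota$, and we have
\begin{equation}\label{e:frame}
\iota^*E^i=-E^i,\qquad \nabla E^i=O'(\fs^{-1}V^{-1}).
\end{equation}
The estimate holds because $d\Theta=\frac{\nu}{\pi}d\theta_1\wedge d\theta_2$, so that each coefficient of $dE^i$ in the basis $E^j\wedge E^k$ is a constant multiple of $V^{-3/2}r^{-2}x$ or $V^{-3/2}r^{-2}y$.

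\subsection{Action-angle coordinates}

Introduce the coordinates
\begin{equation}
\lambda=\log r+\ii\,\theta_1,\qquad a=\tfrac{\nu}{\pi}(\theta_1\theta_2-\theta_3),\qquad b=\theta_2 .
\end{equation}
The first two maps in \eqref{e:deck} make $a$ and $b$ periodic with period $2\pi$. Thus $\zeta=e^\lambda$ and
\begin{equation}\label{e:iota}
\fM(R)=\big(\{\Rea\lambda>\log R\}\times T^2\big)/\langle\iota\rangle,\qquad \iota(\lambda,a,b)=(\lambda+\pi\ii,\,-a-\nu b,\,-b).
\end{equation}
Given a function $h$ holomorphic near $0\in\CC$, and $R$ large, define
\begin{gather}
\tau=\tfrac{\nu\ii}{\pi}\,\lambda+h(\zeta^{-2}),\qquad \vartheta=da+\tau\,db,\qquad g_h=\Ima\tau\,|d\zeta|^2+(\Ima\tau)^{-1}|\vartheta|^2,\label{e:gh}\\
\omega_h=\Ima\tau\,dx\wedge dy+da\wedge db,\qquad \Omega_h=-\ii\,d\zeta\wedge\vartheta.\label{e:omegah}
\end{gather}
The forms \eqref{e:omegah} are closed and satisfy \eqref{e:HK}, and $\omega_h$ is the K\"ahler form of $g_h$ for the complex structure in which $d\zeta$ and $\vartheta$ have type $(1,0)$. Since $\iota^*\tau=\tau-\nu$, both $\zeta$ and $\vartheta$ change sign under $\iota$. So we obtain a hyperk\"ahler structure on $\fM(R)$, the semi-flat structure of \cite{GSVY}.

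When $h$ is the constant $\ii\,\kappa_0$, we write $\tau_0$ for $\tau$. Then $\Ima\tau_0=V$ and $\vartheta=-\Theta+\ii\,V d\theta_2$, so this choice of $h$ gives exactly the model.

\begin{lemma}\label{l:charts}
Assume that $h(0)=\ii\,\kappa_0$, and let $B\subset\CC^2$ be the ball of radius $1/2$.
\begin{enumerate}
\item The tensors $g_h-g^{\fM}$, $\omega_h-\omega_1^{\fM}$ and $\Omega_h-\Omega^{\fM}$ are $O'(\fs^{-2})$.
\item For $r(p)$ large there is a local biholomorphism $\pi_p:B\to(\fM(R),\Omega_h)$ with $\pi_p(0)=p$, such that $\fs(p)^{-2}\pi_p^*g_h$ tends to the Euclidean metric in $C^\infty$ as $r(p)\to\infty$. Its image lies in $\{r(p)/2<r<2r(p)\}$, and each point has at most $C\fs(p)^2$ preimages.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\tau-\tau_0=O'(r^{-2})$ and $db=V^{-1/2}E^3$. Hence the forms $(\Ima\tau)^{1/2}d\zeta$ and $(\Ima\tau)^{-1/2}\vartheta$ differ from their model values by $O'(r^{-2}V^{-1})=O'(\fs^{-2})$. This proves (1).

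For (2), lift $p$ to the universal cover, and use a subscript $p$ for values at this point. The function $v=(a-a_p)+\tau(b-b_p)$ is holomorphic, because $dv\wedge\Omega_h=0$. Define $\pi_p(w_1,w_2)$ by $\zeta=\zeta_p+r_pw_1$ and $v=r_pV_pw_2$. Then
\begin{equation}
\fs_p^{-2}\pi_p^*g_h=\frac{\Ima\tau}{V_p}|dw_1|^2+\frac{V_p}{\Ima\tau}\Big|dw_2-\frac{r_p}{\Ima\tau}\frac{d\tau}{d\zeta}\,(\Ima w_2)\,dw_1\Big|^2 .
\end{equation}
The functions $\Ima\tau-V_p$ and $r_p\,d\tau/d\zeta$ are bounded in every $C^k(B)$, while $V_p\to\infty$. This gives the convergence. The preimages of a point share the same $w_1$, and their $v$-coordinates lie in one coset of $2\pi(\ZZ+\ZZ\tau)$. Within the disc $|v|<r_pV_p$, such a coset has $O(r_p)$ rows of $O(r_pV_p)$ points each.
\end{proof}

\subsection{Neighborhoods of $\I_\nu^*$ fibers}

Let $\DD$ be a small disc with coordinate $\xi$, and let $\DD^*=\DD\setminus\{0\}$. A \emph{unit} is a holomorphic function on $\DD$ without zeros. We need one case of Tate's algorithm \cite[Lectures II--IV]{Miranda}. For $\nu\geq1$, a relatively minimal elliptic fibration $N\to\DD$ has central fiber of type $\I_\nu^*$ if and only if it is the minimal resolution of a Weierstrass surface
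\begin{equation}\label{e:W}
\{\sy^2=4\sx^3-G_2(\xi)\sx-G_3(\xi)\}\subset\DD\times\PP^2
\end{equation}
for which $G_2$, $G_3$ and $G_2^3-27G_3^2$ vanish at $0$ to orders $2$, $3$ and $6+\nu$. The singularity is a rational double point, so $d\xi\wedge d\sx/\sy$ extends to a holomorphic $2$-form on $N$ without zeros. Also, $N$ is K\"ahler after shrinking $\DD$, since it embeds in an iterated blow-up of $\DD\times\PP^2$.

Now let $\xi:U\to\DD^*$ be a proper holomorphic submersion whose fibers are curves of genus one, and let $\Omega$ be a holomorphic $2$-form on $U$ without zeros. Writing locally $\Omega=d\xi\wedge\eta$ defines a holomorphic $1$-form $\eta=\Omega/d\xi$ on each fiber. The next proposition is a form of Kodaira's local theory \cite{Kodaira}.

\begin{proposition}\label{p:normal}
Up to shrinking $\DD$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] The period lattice of $\Omega/d\xi$ is $\xi^{-3/2}k(\xi)(\ZZ+\ZZ\tau)$, where $k$ is a unit and $\tau-\frac{\nu}{2\pi\ii}\log\xi$ is holomorphic on $\DD$.
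\item[(b)] After a change of the coordinate $\xi$, we have $(U,\xi,\Omega)\cong(\fM(R),\zeta^{-2},\Omega_h)$ for some $h$.
\item[(c)] We have $U=N\setminus D$, where $N\to\DD$ is an elliptic fibration with central fiber $D$ of type $\I_\nu^*$, and $\Div(\Omega)=-D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (a), and let $\Lambda\subset\cO$ be the local system of periods. The local sections of $U$ form a torsor under $\cO/\Lambda$. Since $H^1(\DD^*,\cO)=0$ and $H^2(\DD^*,\Lambda)=0$, we have $H^1(\DD^*,\cO/\Lambda)=0$, so there is a section over $\DD^*$. Integrating $\eta$ from this section gives a fiber coordinate $w\in\CC/\Lambda$ with $\Omega=d\xi\wedge dw$. Define $\zeta$, by termwise integration, and real functions $a,b$ by
\begin{equation}\label{e:action}
-2\pi\ii\,d\zeta=\xi^{-3/2}k(\xi)\,d\xi,\qquad 2\pi w=\xi^{-3/2}k(\xi)(a+\tau b).
\end{equation}
Then $\xi^{1/2}\zeta$ is a unit. So $\zeta^{-2}$ is a coordinate at $0$, the function $\tau$ has the form \eqref{e:gh} with $\lambda=\log\zeta$, and $\Omega=\Omega_h$. Continuation from $\lambda$ to $\lambda+\pi\ii$ changes the sign of $\xi^{-3/2}$ and replaces $\tau$ by $\tau-\nu$, so it acts on $(a,b)$ as in \eqref{e:iota}. This proves (b).

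For the remaining implications, recall that the Weierstrass invariants $g_2(\tau)$, $g_3(\tau)$ of $\ZZ+\ZZ\tau$ are power series in $q=e^{2\pi\ii\tau}$ with nonzero constant terms, that $g_2^3-27g_3^2$ has a simple zero at $q=0$, and that $j=q^{-1}+744+\cdots$.

Assume (b). Then $q=\xi^\nu e^{2\pi\ii h(\xi)}$, and $w=\zeta(a+\tau b)$ identifies the fiber over $\xi$ with $\CC/2\pi\zeta(\ZZ+\ZZ\tau)$. The map $(\wp(w),\wp'(w))$ identifies $U$ with the part of \eqref{e:W} over $\DD^*$, where $G_2=(2\pi)^{-4}\xi^2g_2(\tau)$ and $G_3=(2\pi)^{-6}\xi^3g_3(\tau)$. The vanishing orders are $2$, $3$, $6+\nu$, and $\Omega_h=\frac{\ii}{2}\,\xi^{-1}d\xi\wedge d\sx/\sy$. This proves (c).

Assume (c), and present $N$ by \eqref{e:W}. Since $j$ has a pole of order $\nu$, the fibers have a modulus $\tau$ for which $\xi^{-\nu}q$ is a unit, as required in (a). The period lattice of $d\sx/\sy$ is $P(\ZZ+\ZZ\tau)$, where $G_2=P^{-4}g_2(\tau)$ and $G_3=P^{-6}g_3(\tau)$. Dividing these equations shows that $\xi P^2$ is a unit. As $\Omega$ is a unit times $\xi^{-1}d\xi\wedge d\sx/\sy$, we obtain (a).
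\end{proof}

For small $\xi$, the shortest nonzero periods in (a) are $\pm\xi^{-3/2}k$. Moreover, $\zeta$ is the only solution of the first equation in \eqref{e:action} which changes sign around the puncture. So $\pm\zeta$ depends only on the fibration and on $\Omega$, and it scales linearly with $\Omega$. We obtain an invariant
\begin{equation}\label{e:q}
\fq(\Omega)\equiv\lim_{\xi\to0}j\,\zeta^{-2\nu}\in\CC^*,\qquad \fq(\mu\Omega)=\mu^{-2\nu}\fq(\Omega)\quad\text{for }\mu\in\CC^*.
\end{equation}
In (b) it equals $e^{-2\pi\ii h(0)}$. The substitution $a\mapsto a+nb$ changes $h$ by an integer. Consequently, if $\fq(\Omega)=e^{2\pi\kappa_0}$, then (b) holds with $h(0)=\ii\,\kappa_0$.

\section{The elliptic fibration}\label{s:fibration}

Throughout this section, $(X,g,\bm{\omega})$ is $\ALG^*$ of order $\fn>0$, scaled so that $L=1$. We extend $r$ and $\fs$ to smooth positive functions on $X$. Norms and operators refer to $g$ unless otherwise stated, $\|\cdot\|$ is the $L^2(X)$ norm, and $\Delta=d^*d$ on functions.

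\subsection{A Hardy inequality for $1$-forms}

\begin{lemma}\label{l:Hardy}
Let $0<\gamma<1$. If $R$ is sufficiently large, then every compactly supported Lipschitz $1$-form $\alpha$ on $X$ satisfies
\begin{equation}
\gamma\,\|\fs^{-1}\alpha\|_{L^2(\{r>R\})}\leq\|\nabla\alpha\|_{L^2(\{r>R\})}.
\end{equation}
\end{lemma}

\begin{proof}
We first work with the model metric. Let $f(\lambda,a,b)$ be a function with $\iota^*f=-f$, and let $f_0(\lambda)$ be its average over $T^2$. Fix $r$, and integrate over $[0,\pi]\times T^2$ with respect to $d\theta_1\,da\,db$. Since $f_0$ changes sign under $\theta_1\mapsto\theta_1+\pi$, it has only odd Fourier modes, and so
\begin{equation}\label{e:Wirt}
\int|f_0|^2\leq\int|\p_{\theta_1}f_0|^2\leq\int|\p_{\theta_1}f|^2 .
\end{equation}
By \eqref{e:gh}, each torus $\{\lambda\}\times T^2$ is flat, with eigenvalues $m^2V+(n-m\Rea\tau_0)^2V^{-1}$ for $m,n\in\ZZ$. The nonzero ones are at least $V^{-1}$. Writing $d_F$ for the differential along the tori, we get
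\begin{equation}\label{e:torus}
\int|f-f_0|^2\leq V\int|d_Ff|^2 .
\end{equation}
Again by \eqref{e:gh}, we have $\fs^2|df|^2\geq|\p_{\theta_1}f|^2+V|d_Ff|^2$. Adding \eqref{e:Wirt} and \eqref{e:torus} therefore gives $\int\fs^{-2}|f|^2\leq\int|df|^2$. The volume form is $Vr\,dr\,d\theta_1\,da\,db$, so the same inequality holds for volume integrals over $\{r>R\}$.

Now write $\alpha=\sum\alpha_iE^i$ on the end. By \eqref{e:frame}, the inequality applies to each $\alpha_i$. By \eqref{e:frame} and Definition~\ref{d:ALGstar}, the connection of $g$ satisfies
\begin{equation}
\Big|\nabla\alpha-\sum d\alpha_i\otimes E^i\Big|\leq C(V^{-1}+\fs^{-\fn})\,\fs^{-1}|\alpha| .
\end{equation}
Since $V^{-1}+\fs^{-\fn}$ and $|g-g^{\fM}|$ tend to zero at infinity, the lemma follows.
\end{proof}

Consider the operator $\cD\alpha=(d^*\alpha,\sqrt2\,d^+\alpha)$ on real or complex $1$-forms, where $d^+$ is the self-dual part of $d$. If $\alpha$ has compact support, then $\|d\alpha\|^2=2\|d^+\alpha\|^2$ by Stokes' theorem. Since $g$ is Ricci-flat, Bochner's formula gives
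\begin{equation}\label{e:Bochner}
\|\nabla\alpha\|=\|\cD\alpha\| .
\end{equation}
The self-dual and anti-self-dual parts of a real decomposable $2$-form have equal length. Hence for a real function $\rho$ we have, pointwise,
\begin{equation}\label{e:symbol}
|\cD(\rho\alpha)-\rho\,\cD\alpha|=|d\rho|\,|\alpha| .
\end{equation}

\begin{lemma}\label{l:key}
For each $0<\delta<1$ there is a constant $C$ such that
\begin{equation}\label{e:key}
\|r^{-\delta}\fs^{-1}\alpha\|\leq C\,\|r^{-\delta}\cD\alpha\|
\end{equation}
for every smooth $1$-form $\alpha$ on $X$ for which the left side is finite.
\end{lemma}

\begin{proof}
Fix $\delta<\delta'<\gamma<1$, and let $\rho=\min\{1,(R/r)^\delta\}$. Choose $R$ so large that Lemma~\ref{l:Hardy} holds and $|d\rho|\leq\delta'\fs^{-1}\rho$ on $\{r>R\}$. This is possible because $|d\log r|=\fs^{-1}$ in the model. If $\alpha$ has compact support, then \eqref{e:Bochner}, \eqref{e:symbol} and Lemma~\ref{l:Hardy} give
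\begin{equation}
\|\nabla(\rho\alpha)\|\leq\|\rho\,\cD\alpha\|+\delta'\|\fs^{-1}\rho\alpha\|_{L^2(\{r>R\})}\leq\|\rho\,\cD\alpha\|+\frac{\delta'}{\gamma}\|\nabla(\rho\alpha)\| .
\end{equation}
So $\|\nabla(\rho\alpha)\|$ and $\|\fs^{-1}\rho\alpha\|_{L^2(\{r>R\})}$ are both at most $C\|\rho\,\cD\alpha\|$. In particular, we control the gradient of the function $|\rho\alpha|$ on the compact connected domain $\{r\leq2R\}$, and its $L^2$ norm on $\{R<r<2R\}$. The Poincar\'e inequality then controls its $L^2$ norm on the whole domain. As $\rho$ is comparable to $r^{-\delta}$, this proves \eqref{e:key} for compact support.

In general, apply this to $\chi_n\alpha$, where $\chi_n=1$ for $r\leq n$, $\chi_n=0$ for $r\geq2n$, and $|d\chi_n|\leq C\fs^{-1}$. By \eqref{e:symbol}, the error is at most $C\|r^{-\delta}\fs^{-1}\alpha\|_{L^2(\{r\geq n\})}$, which tends to zero.
\end{proof}

\subsection{The holomorphic function and its periods}

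Fix $\delta$ with $\max\{0,1-\fn\}<\delta<1$.

\begin{proposition}\label{p:z}
There is a holomorphic function $z$ on $X$ such that $|d(z-\zeta^2)|=O(r^\delta)$ as $r\to\infty$.
\end{proposition}

\begin{proof}
Let $z_0$ be a smooth function on $X$ equal to $\zeta^2$ near infinity. In the model, $\zeta^2$ is holomorphic and $d(\zeta^2)=O'(\fs)$. Therefore
\begin{equation}\label{e:error}
|\Delta z_0|+\fs^{-1}|\bp z_0|=O(\fs^{-\fn}).
\end{equation}
Since $\delta+\fn>1$, both $r^{-\delta}\Delta z_0$ and $r^{-\delta}\fs^{-1}\bp z_0$ are in $L^2$.

The functions $r^{-\delta}\Delta\phi$ with $\phi\in C_c^\infty(X)$ are dense in $L^2$. Indeed, if $f$ is orthogonal to all of them, then $r^{-\delta}f$ is an $L^2$ harmonic function on a complete manifold. It is constant by the Caccioppoli inequality, and zero because the volume is infinite. So we may choose $\phi_n\in C_c^\infty(X)$ with $r^{-\delta}\Delta\phi_n\to r^{-\delta}\Delta z_0$ in $L^2$. As $\cD\,d\phi=(\Delta\phi,0)$, Lemma~\ref{l:key} shows that $r^{-\delta}\fs^{-1}d\phi_n$ is a Cauchy sequence in $L^2$. After subtracting constants, the $\phi_n$ converge in $W^{1,2}_{\mathrm{loc}}$ to a function $u$ with
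\begin{equation}\label{e:u}
\Delta u=\Delta z_0,\qquad r^{-\delta}\fs^{-1}du\in L^2 .
\end{equation}
Then $z=z_0-u$ is harmonic, and hence smooth. Since $X$ is K\"ahler, $d^*\bp z=\frac12\Delta z=0$, and the $(1,1)$-form $d\bp z=\p\bp z$ is trace-free, that is, anti-self-dual. Thus $\cD\bp z=0$. As $r^{-\delta}\fs^{-1}\bp z\in L^2$, Lemma~\ref{l:key} gives $\bp z=0$.

It remains to bound $du$ at a distant point $p$. Take the chart $\pi_p$ of Lemma~\ref{l:charts} for the model, so that $\fs(p)^{-2}\pi_p^*g$ is close to the Euclidean metric. Apply the interior gradient estimate for the Poisson equation, together with the Poincar\'e inequality, to $\pi_p^*u$ minus its mean. Using the bound on the number of preimages, we obtain
\begin{equation}
|du|(p)\leq C\fs(p)^{-1}\|du\|_{L^2(A_p)}+C\fs(p)\sup_{A_p}|\Delta u|,\qquad A_p=\{r(p)/2<r<2r(p)\}.
\end{equation}
By \eqref{e:error} and \eqref{e:u}, the right side is $O(r^\delta+\fs^{1-\fn})=O(r^\delta)$.
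\end{proof}

\begin{proposition}\label{p:periods}
The map $z:X\to\CC$ is proper, and near infinity it is a submersion whose fibers are tori. With $\xi=1/z$, condition \textup{(a)} of Proposition~\ref{p:normal} holds, and $\fq(\Omega)=e^{2\pi\kappa_0}$.
\end{proposition}

\begin{proof}
Radial integration gives $z-\zeta^2=O(\fs\,r^\delta)$, so $z$ is proper. Fix $0<\epsilon<1-\delta$, and note that $\epsilon<\fn$. The principal branch $\ell=\frac12\log(z/\zeta^2)$ is an $\iota$-invariant function near infinity, and
\begin{equation}\label{e:ell}
|\ell|+\fs\,|d\ell|=O(r^{-\epsilon}).
\end{equation}
Put $\hat\lambda=\lambda+\ell$. The coordinate vector fields of $\Rea\lambda$ and $\Ima\lambda$ have length $\fs$ in the model. So for fixed $(a,b)$, the map $\lambda\mapsto\hat\lambda$ is uniformly $C^1$-close to the identity on a distant half-plane. It is therefore a diffeomorphism onto an open set containing a smaller half-plane. Hence $(\hat\lambda,a,b)$ are coordinates near infinity, in which $\iota$ is still given by \eqref{e:iota}, and $z=e^{2\hat\lambda}$. By \eqref{e:ell}, the model coframes built from the old and new coordinates differ by $O(r^{-\epsilon})$. Dropping the hats, we may thus assume that
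\begin{equation}\label{e:straight}
z=\zeta^2,\qquad |\Omega-\Omega^{\fM}|_{g^{\fM}}=O(r^{-\epsilon}).
\end{equation}
In particular, $z$ is a submersion near infinity, and its fibers there are the tori $\{\lambda\}\times T^2$.

Write $\Omega=-\ii\,d\zeta\wedge\eta$, and let $P_1(\lambda)$, $P_2(\lambda)$ be the periods of $\eta$ over the $a$-circle and the $b$-circle. They are holomorphic in $\lambda$. Since $\iota^*\eta=-\eta$ on the fibers, \eqref{e:iota} gives
\begin{equation}
P_1(\lambda+\pi\ii)=P_1(\lambda),\qquad P_2(\lambda+\pi\ii)=P_2(\lambda)-\nu P_1(\lambda).
\end{equation}
So $P_1$ and $P_2/P_1-\tau_0$ are single-valued functions of $\xi$. Contracting \eqref{e:straight} with $\p/\p\zeta$ shows that $\eta=da+\tau_0\,db+O(V^{1/2}r^{-\epsilon})$ on each fiber. For $0\leq\theta_1\leq\pi$, both circles have length $O(V^{1/2})$, and hence
\begin{equation}
P_1=2\pi+O(Vr^{-\epsilon}),\qquad P_2=2\pi\tau_0+O(Vr^{-\epsilon}).
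\end{equation}
By the removable singularity theorem, $P_1$ and $P_2/P_1-\tau_0$ are holomorphic at $\xi=0$, with values $2\pi$ and $0$. This is condition (a), with $k=\frac{\ii}{2}P_1$ and $\tau=P_2/P_1$. The function defined by the first equation in \eqref{e:action} is asymptotic to $\xi^{-1/2}$, and $j$ is asymptotic to $e^{-2\pi\ii\tau_0}=e^{2\pi\kappa_0}\xi^{-\nu}$. So $\fq(\Omega)=e^{2\pi\kappa_0}$.
\end{proof}

\section{Proof of the classification theorem}\label{s:proof}

Each part of Theorem~\ref{t:main} requires replacing one K\"ahler form by another near infinity. We treat this step first, and then prove Part (1) in Subsection~\ref{ss:compact} and Part (2) in Subsection~\ref{ss:existence}.

\subsection{Gluing of K\"ahler forms}

Recall that every smooth real $2$-form on $\CC$ is $\ddb$ of a smooth real function. We use the same symbol for a form on $\CC$ and its pullback by $z$.

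\begin{lemma}\label{l:glue}
Let $z$ be a proper holomorphic function on a complex surface $X$, and let $U=\{|z|>R\}$. Suppose that $U$, $\xi=1/z$ and a holomorphic $2$-form $\Omega$ satisfy the conditions of Proposition~\ref{p:normal}. Let $\omega$ and $\omega'$ be K\"ahler forms on $X$ and on $U$, respectively, which give the fibers the same area $A$. Then there are a biholomorphism $T$ of $U$ preserving $z$ and $\Omega$, and $\varphi\in C^\infty(X,\RR)$, such that $\omega+\ddb\varphi$ is K\"ahler on $X$ and equals $T^*\omega'$ outside a compact set.
\end{lemma}

\begin{proof}
By \eqref{e:iota}, $1$ is not an eigenvalue of the monodromy on $H^1(F;\RR)$, where $F$ is a fiber. The Wang sequence shows that $H^2(U;\RR)\to H^2(F;\RR)$ is injective. Thus $\omega'-\omega=d\alpha$ on $U$ for a real $1$-form $\alpha$.

Let $\eta=\Omega/dz$. For a $\bp$-closed $(0,1)$-form $\gamma$ on $U$, consider the fiber integral $m_\gamma(z)=\int_{F_z}\eta\wedge\gamma$. This function is holomorphic, because $m_\gamma\,dz$ is the push-forward of the closed form $\Omega\wedge\gamma$. We claim that $\gamma$ is $\bp$-exact if $m_\gamma=0$. In that case, by Serre duality, $\gamma$ restricts on each fiber to $\bp f$ for a unique $f$ of mean zero, and $f$ is smooth on $U$. Then $\gamma-\bp f=f_1\,d\bar z$. Since this form is $\bp$-closed, $f_1$ is holomorphic along the fibers, and so it comes from the base. Solving the $\bp$-equation on $\{|z|>R\}\subset\CC$ proves the claim.

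Let $Z$ be the vertical holomorphic vector field with $\eta(Z)=1$. Given a holomorphic function $\sigma(z)$, let $T_t$ be the flow of $Y=\sigma Z+\overline{\sigma Z}$, and put $T=T_1$. The flow acts by translations of the fibers, and it preserves $\Omega$ because $Y\lrcorner\,\Omega=-\sigma\,dz$ is closed. By Cartan's formula,
\begin{equation}
T^*\omega'-\omega=d(\gamma+\bar\gamma),\qquad \gamma=\alpha^{0,1}+\sigma\int_0^1T_t^*(Z\lrcorner\,\omega')\,dt .
\end{equation}
Both $\alpha^{0,1}$ and $\gamma$ are $\bp$-closed for reasons of type. On each fiber we have $\eta\wedge(Z\lrcorner\,\omega')=\omega'$ and $T_t^*\eta=\eta$, so that $m_\gamma=m_{\alpha^{0,1}}+A\sigma$. Take $\sigma=-m_{\alpha^{0,1}}/A$. Then $\gamma$ is $\bp$-exact, and $T^*\omega'=\omega+\ddb\psi$ for a real function $\psi$ on $U$.

Finally, let $\chi(|z|)\in[0,1]$ be a cut-off function which is $0$ for $|z|\leq2R$ and $1$ for $|z|\geq3R$. The form $\omega+\ddb(\chi\psi)$ is K\"ahler outside the compact set $\{2R\leq|z|\leq3R\}$. On the fibers in this set it restricts to $(1-\chi)\omega+\chi T^*\omega'>0$. So it becomes K\"ahler after adding a compactly supported nonnegative $2$-form on $\CC$ which is large enough on this annulus.
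\end{proof}

\subsection{Compactification}\label{ss:compact}

\begin{proof}[Proof of Theorem~\ref{t:main}, Part (1)]
We may assume that $L=1$. By Propositions~\ref{p:periods} and~\ref{p:normal}, there is a fiber-preserving biholomorphism $G$ from $U=\{|z|>R\}$ to $N\setminus D$, where $N$ is K\"ahler, $D$ has type $\I_\nu^*$, and $\Div(G_*\Omega)=-D$. Choose a K\"ahler form $\omega_N$ on $N$ with the same fiber area as $\omega_1$, and apply Lemma~\ref{l:glue} to $\omega_1$ and $G^*\omega_N$. This gives a K\"ahler form $\omega=\omega_1-\ddb\varphi$ on $X$ which equals $(G\circ T)^*\omega_N$ near infinity.

Attach $N$ to $X$ by the map $G\circ T$. The result is a compact surface $S=X\cup D$ with K\"ahler form $\omega$ and elliptic fibration $z:S\to\PP^1$. Since $T^*\Omega=\Omega$, we have $\Div(\Omega)=-D$. Thus $K_S=-D$, so $K_S^2=0$ and all plurigenera vanish. Being K\"ahler with $h^{2,0}=0$, the surface $S$ is projective.

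The Euler number $e(S)$ is the sum of the Euler numbers of the singular fibers, and each of these is nonnegative \cite[III.11.4]{BHPV}. Noether's formula gives
\begin{equation}
12\,(1-h^{0,1}(S))=e(S)\geq e(D)>0 .
\end{equation}
So $h^{0,1}(S)=0$, $e(S)=12$ and $b_2(S)=10$. By Castelnuovo's criterion, $S$ is rational. Minimal rational surfaces have $b_2\leq2$, so $S$ contains a $(-1)$-curve $E$. Any such curve satisfies $E\cdot D=-E\cdot K_S=1$. Hence $E$ is a section, and the fibration is relatively minimal.

Lastly, $E$ and the $\nu+5$ components of $D$ are linearly independent in $H^2(S;\RR)$. Indeed, pairing a relation with $D$ shows that $E$ does not occur in it. By Zariski's lemma the relation is then a multiple of $D$, and pairing with $E$ shows that it is trivial. Therefore $\nu+6\leq10$.
\end{proof}

\subsection{Existence}\label{ss:existence}

The first result we quote is a special case of \cite[Theorem~1.1 and Proposition~1.2]{TianYau}.

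\begin{theorem}[Tian-Yau]\label{t:TY}
Let $(X,\omega_0)$ be a complete K\"ahler surface whose curvature tensor is bounded, as is each of its covariant derivatives. Suppose that, for some $x_0\in X$ and $C,m>0$, we have $\Vol B_t(x_0)\leq Ct^2$ for all $t>0$, and $\Vol B_1(p)\geq C^{-1}(1+d(x_0,p))^{-m}$ for all $p\in X$. If $f\in C_c^\infty(X,\RR)$ and $\int_X(e^f-1)\,\omega_0^2=0$, then there is a bounded smooth function $u$ such that $\omega_0+\ddb u$ is a K\"ahler form uniformly equivalent to $\omega_0$, and $(\omega_0+\ddb u)^2=e^f\omega_0^2$.
\end{theorem}

The second is the local form of the estimates of Calabi and Evans-Krylov; see \cite[Section~3]{HT}, or the static case of \cite{SW}.

\begin{theorem}\label{t:interior}
Let $\omega$ be a Ricci-flat K\"ahler form on a ball in $\CC^2$ with $C^{-1}\omega_{\CC^2}\leq\omega\leq C\omega_{\CC^2}$. Then the $C^k$ norm of $\omega$ on a smaller concentric ball is bounded in terms of $k$, $C$ and the two radii.
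\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}, Part (2)]
Let $z:S\to\PP^1$ be the fibration, with $D$ lying over $\infty$. Define $L$ by $4\pi^2L^2=\int_F\omega$, where $F$ is a fiber. After dividing $\omega$ by $L^2$, we may assume that $L=1$. Choose $\mu\in\CC^*$ with
\begin{equation}\label{e:mu}
\mu^{2\nu}=e^{-2\pi\kappa_0}\fq(\Omega),
\end{equation}
and replace $\Omega$ by $\mu\Omega$. In the original scale, this means taking $c=L^2|\mu|$ and rotating through the angle $\arg\mu$. Now $\fq(\Omega)=e^{2\pi\kappa_0}$ by \eqref{e:q}. So Proposition~\ref{p:normal} identifies the end of $(X,\Omega)$ with $(\fM(R),\Omega_h)$, where $h(0)=\ii\,\kappa_0$.

Apply Lemma~\ref{l:glue} to $\omega$ and $\omega_h$, and compose the identification of the end with $T$. We obtain a K\"ahler form $\omega_0=\omega+\ddb\varphi_0$ on $X$ such that $(\omega_0,\Omega)=(\omega_h,\Omega_h)$ near infinity. In particular, $\omega_0^2-\frac12\Omega\wedge\bar\Omega$ has compact support. For a compactly supported real $2$-form $\beta$ on $\CC$,
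\begin{equation}
\int_X\big((\omega_0+\beta)^2-\omega_0^2\big)=8\pi^2\int_\CC\beta .
\end{equation}
By \eqref{e:omegah}, $\omega_0+\beta$ is positive if $\beta$ is supported far out and $|\beta|\leq\frac12\Ima\tau\,dx\wedge dy$. The last form has infinite integral over the end of the base, so $\int\beta$ can take any real value under this constraint. Adding a suitable $\beta$ to $\omega_0$, and its potential to $\varphi_0$, we arrange that
\begin{equation}
\int_X\big(\omega_0^2-\tfrac12\Omega\wedge\bar\Omega\big)=0 .
\end{equation}

We check the remaining hypotheses of Theorem~\ref{t:TY}. The curvature bounds follow from Lemma~\ref{l:charts}. By \eqref{e:gh}, the distance to a fixed point is comparable to $\fs$ near infinity, and the region $\{\fs\leq t\}$ has volume $O(t^2)$. A distant unit ball contains a box with sides $C^{-1}V^{-1/2}$ in the coordinates $x,y,a,b$, taken with $\theta_1$ bounded, so its volume is at least a constant times $V^{-1}$. We therefore obtain a bounded function $u$ such that $\omega_1=\omega_0+\ddb u$ is uniformly equivalent to $\omega_0$ and satisfies \eqref{e:HK}. Put $\varphi=\varphi_0+u$.

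It remains to prove the decay. Let $p$ be a distant point and $\pi_p$ the chart of Lemma~\ref{l:charts}. The forms $\tilde\omega_i=\fs(p)^{-2}\pi_p^*\omega_i$, $i=0,1$, are Ricci-flat and uniformly equivalent to $\omega_{\CC^2}$. By Theorem~\ref{t:interior}, they are bounded in every $C^k$ on a smaller ball, independently of $p$. Since $\tilde\omega_1^2=\tilde\omega_0^2$, the function $\pi_p^*u$ solves the homogeneous, uniformly elliptic linear equation
\begin{equation}
(\tilde\omega_0+\tilde\omega_1)\wedge\ddb(\pi_p^*u)=0 .
\end{equation}
The Schauder estimates bound each of its derivatives at the origin by a constant times $\sup|u|$. Scaling back gives $|\nabla^k(\omega_1-\omega_h)|=O(\fs^{-2-k})$ with respect to $g_h$, for all $k\geq0$. The same holds for $g-g_h$, because the complex structure is $g_h$-parallel. By Lemma~\ref{l:charts}(1), the structure $(\omega_1,\Omega)$ is $\ALG^*$ of order $2$ with the required parameters.
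\end{proof}

\section{Remarks on the phase of the holomorphic $2$-form}\label{s:phase}

We close by determining when the rotation in Theorem~\ref{t:main} can be omitted. The rational $2$-forms with divisor $-D$ are the nonzero multiples of a single form. By \eqref{e:q}, those with $\fq(\Omega)\in\RR_+$ make up exactly $2\nu$ rays.

\begin{proposition}\label{p:phase}
Let $S$, $D$ and $\Omega=\omega_2+\ii\,\omega_3$ be as in Part \textup{(2)} of Theorem~\ref{t:main}. If $\fq(\Omega)\in\RR_+$, then Part \textup{(2)} holds with no rotation. Otherwise, no triple $(\omega_1,c\,\omega_2,c\,\omega_3)$ on $S\setminus D$ with $c>0$ satisfies Definition~\ref{d:ALGstar}.
\end{proposition}

\begin{proof}
If $\fq(\Omega)\in\RR_+$, we can take $\mu>0$ in \eqref{e:mu}. Conversely, suppose that such a triple is $\ALG^*$. Its complex structure $I$ is that of $S$, since $I$ is determined by $\Omega$. The holomorphic function $z$ of Proposition~\ref{p:z} is constant on the fibers of $S\setminus D\to\CC$, so it is an entire function on the base. It is proper and its distant fibers are connected, so this entire function is affine. Thus the two fibrations coincide, and Proposition~\ref{p:periods} gives $\fq(cL^{-2}\Omega)=e^{2\pi\kappa_0}$. By \eqref{e:q}, we have $\fq(\Omega)\in\RR_+$.
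\end{proof}

\begin{thebibliography}{BHPV04}

\bibitem[Agm82]{Agmon}
S.~Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Mathematical Notes 29, Princeton University Press, 1982.

\bibitem[BHPV04]{BHPV}
W.~Barth, K.~Hulek, C.~Peters, and A.~Van de Ven, \emph{Compact complex surfaces}, second ed., Springer, 2004.

\bibitem[Cao26]{Cao}
S.~Cao, \emph{Periods, isomonodromy, and modularity of ALG/ALG$^*$ gravitational instantons}, arXiv:2611.25623.

\bibitem[CC21a]{CCI}
G.~Chen and X.~Chen, \emph{Gravitational instantons with faster than quadratic curvature decay. I}, Acta Math. \textbf{227} (2021), 263--307.

\bibitem[CC21b]{CCIII}
G.~Chen and X.~Chen, \emph{Gravitational instantons with faster than quadratic curvature decay (III)}, Math. Ann. \textbf{380} (2021), 687--717.

\bibitem[CV21]{CV}
G.~Chen and J.~Viaclovsky, \emph{Gravitational instantons with quadratic volume growth}, arXiv:2110.06498.

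\bibitem[CVZ21a]{CVZ}
G.~Chen, J.~Viaclovsky, and R.~Zhang, \emph{Hodge theory on ALG$^*$ manifolds}, arXiv:2109.08782.

\bibitem[CVZ21b]{CVZTorelli}
G.~Chen, J.~Viaclovsky, and R.~Zhang, \emph{Torelli-type theorems for gravitational instantons with quadratic volume growth}, arXiv:2112.07504.

\bibitem[GSVY90]{GSVY}
B.~Greene, A.~Shapere, C.~Vafa, and S.-T.~Yau, \emph{Stringy cosmic strings and noncompact Calabi-Yau manifolds}, Nuclear Phys. B \textbf{337} (1990), 1--36.

\bibitem[GTZ13]{GTZ}
M.~Gross, V.~Tosatti, and Y.~Zhang, \emph{Collapsing of abelian fibered Calabi-Yau manifolds}, Duke Math. J. \textbf{162} (2013), 517--551.

\bibitem[GW00]{GW}
M.~Gross and P.~M.~H.~Wilson, \emph{Large complex structure limits of K3 surfaces}, J. Differential Geom. \textbf{55} (2000), 475--546.

\bibitem[Hei12]{Hein}
H.-J.~Hein, \emph{Gravitational instantons from rational elliptic surfaces}, J. Amer. Math. Soc. \textbf{25} (2012), 355--393.

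\bibitem[HT20]{HT}
H.-J.~Hein and V.~Tosatti, \emph{Higher-order estimates for collapsing Calabi-Yau metrics}, Camb. J. Math. \textbf{8} (2020), 683--773.

\bibitem[Kod63]{Kodaira}
K.~Kodaira, \emph{On compact analytic surfaces. II}, Ann. of Math. (2) \textbf{77} (1963), 563--626.

\bibitem[LW99]{LW}
A.~Laptev and T.~Weidl, \emph{Hardy inequalities for magnetic Dirichlet forms}, Mathematical results in quantum mechanics (Prague, 1998), Oper. Theory Adv. Appl. 108, Birkh\"auser, 1999, 299--305.

\bibitem[LL22]{LeeLin}
T.-J.~Lee and Y.-S.~Lin, \emph{Period domains for gravitational instantons}, arXiv:2208.13083.

\bibitem[Mir89]{Miranda}
R.~Miranda, \emph{The basic theory of elliptic surfaces}, ETS Editrice, Pisa, 1989.

\bibitem[SW12]{SW}
M.~Sherman and B.~Weinkove, \emph{Interior derivative estimates for the K\"ahler-Ricci flow}, Pacific J. Math. \textbf{257} (2012), 491--501.

\bibitem[SZ24]{SZ}
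S.~Sun and R.~Zhang, \emph{Collapsing geometry of hyperk\"ahler 4-manifolds and applications}, Acta Math. \textbf{232} (2024), 325--424.

\bibitem[TY90]{TianYau}
G.~Tian and S.-T.~Yau, \emph{Complete K\"ahler manifolds with zero Ricci curvature. I}, J. Amer. Math. Soc. \textbf{3} (1990), 579--609.

\end{thebibliography}

\end{document}
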